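\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the flexibility of two Lyapunov exponents on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a hyperbolic automorphism of $\T^2$ with determinant one. Erchenko proved that any two positive numbers on opposite sides of $h_{top}(L)$ occur as the Lyapunov exponents, for area and for the measure of maximal entropy, of a $C^\infty$ area-preserving Anosov diffeomorphism homotopic to $L$. We give a short proof of this theorem that needs neither Markov partitions nor decompositions of orbits. It rests on four inequalities. Two of them hold pointwise, one follows by dominated convergence, and the last comes from a uniform bound on the conjugacy to $L$.
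\end{abstract}

\section{Introduction}

Katok's flexibility program asks which values dynamical invariants can take within a given class of smooth systems. One case with a complete answer, due to Erchenko \cite{E22}, concerns two Lyapunov exponents of conservative Anosov diffeomorphisms of the two-torus. Our purpose is to simplify its proof.

\subsection{Anosov area-preserving diffeomorphisms on the torus}\label{sec:background}

Let $\T^2=\R^2/\Z^2$, with normalized Lebesgue measure $\Leb$. A matrix $A\in SL(2,\Z)$ with $|\trace A|>2$ induces an Anosov automorphism $L_A$. We put $\Lambda=h_{top}(L_A)$, so that $e^\Lambda$ is the spectral radius of $A$. Smooth means $C^\infty$, and a \emph{smooth measure} is a probability measure with a smooth positive density.

Let $f$ be a smooth Anosov diffeomorphism homotopic to $L_A$ that preserves a smooth measure $\mu$. Denote its unstable bundle by $E^u$ and its measure of maximal entropy by $\nu_f$. Both $\mu$ and $\nu_f$ are ergodic, and their positive Lyapunov exponents are
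\begin{equation}\label{eq:exponents}
\lambda_{abs}(f)=\int\log J_f\,d\mu,\qquad
\lambda_{mme}(f)=\int\log J_f\,d\nu_f,\qquad\text{where } J_f(z)=\big\|D_zf|_{E^u}\big\|.
\end{equation}
The integrals do not depend on the choice of norm. Pesin's formula, the variational principle and Ruelle's inequality give $0<\lambda_{abs}(f)\le\Lambda\le\lambda_{mme}(f)$, and if one exponent equals $\Lambda$ then so does the other; see \cite[Section 1]{E22}.

Hu, Jiang and Jiang \cite{HJJ} showed that $\lambda_{abs}$ can be arbitrarily small, and Bochi, Katok and Rodriguez Hertz \cite{BKRH} studied the exponents of volume in every dimension. For expanding circle maps, the possible pairs $(\lambda_{abs},\lambda_{mme})$ were found in \cite{E19}, and that result is extended in \cite{CGL}. Kucherenko and Quas \cite{KQ}, in work related to that of Cawley \cite{C}, realize every H\"older potential of zero pressure, up to conjugacy and coboundaries, as $-\log J_f$ for an area-preserving Anosov map $f$. Their maps are of class $C^{1+\alpha}$. We use none of these results. We rely on the following classical facts.

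\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cone} \emph{Cone criterion} (\cite[Corollary 6.4.8]{KH}, applied to an iterate). Let $\mathcal C^\pm=\{w:\pm w_1w_2\ge0\}$ in some linear coordinates, and let $f$ be a diffeomorphism of $\T^2$. Suppose that $Df^{\pm1}$ sends $\mathcal C^\pm\setminus\{0\}$ into the interior of $\mathcal C^\pm$, and that there are $C>0$ and $\theta>1$ with $|Df^{\pm n}w|\ge C\theta^n|w|$ for all $w\in\mathcal C^\pm$ and $n\ge1$. Then $f$ is Anosov, and $E^u\setminus\{0\}$ lies in the interior of $\mathcal C^+$.
\item\label{F:conj} \emph{Conjugacy} (\cite{F}, \cite[Section 18.6]{KH}). If $f$ is Anosov and homotopic to $L_A$, then $f\circ h=h\circ L_A$ for a homeomorphism $h$ homotopic to the identity. It maps unstable manifolds to unstable manifolds, and $\nu_f=h_*\Leb$ is the unique measure of maximal entropy.
\item\label{F:stab} \emph{Structural stability} (\cite[Sections 6.4 and 18.2]{KH}). If $g$ tends in $C^1$ to an Anosov diffeomorphism $f$, then the unstable bundle of $g$ tends uniformly to that of $f$, and $g$ is conjugate to $f$ by a homeomorphism that tends uniformly to the identity.
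\item\label{F:moser} \emph{Moser's theorem} \cite{Mo}. Any smooth measure on $\T^2$ is carried to $\Leb$ by a smooth diffeomorphism isotopic to the identity.
\item\label{F:miranda} \emph{Poincar\'e--Miranda theorem} \cite{Mi}. Let $p,q$ be continuous functions on a closed rectangle. If $p<0$ on the left side, $p>0$ on the right side, $q<0$ on the bottom and $q>0$ on the top, then $p$ and $q$ have a common zero.
\end{enumerate}

\subsection{Formulation of the result}

\begin{thmintro}[Erchenko \cite{E22}]\label{thm:main}
Let $A\in SL(2,\Z)$ have $|\trace A|>2$, and let $0<\Lambda_{abs}<h_{top}(L_A)<\Lambda_{mme}$. Then the homotopy class of $L_A$ contains a smooth $\Leb$-preserving Anosov diffeomorphism $f$ with
\[
\big(\lambda_{abs}(f),\lambda_{mme}(f)\big)=(\Lambda_{abs},\Lambda_{mme}).
\]
\end{thmintro}

As in \cite{E22}, we find $f$ in a two-parameter family whose exponents are controlled along the boundary.

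\begin{thmintro}\label{thm:family}
Assume in addition that $\trace A>2$. Then there are $t_0\in(0,1)$, a smooth family $f_{s,t}$ of Anosov diffeomorphisms homotopic to $L_A$, indexed by $(s,t)\in[0,1]\times[t_0,1]$, and a smooth family $\mu_t$ of smooth measures, such that $f_{s,t}$ commutes with $-I$, both $f_{s,t}$ and $-I$ preserve $\mu_t$, and
\[
\lambda_{mme}(f_{0,t})<\Lambda_{mme}<\lambda_{mme}(f_{1,t})\quad\text{for all }t,\qquad
\lambda_{abs}(f_{s,t_0})<\Lambda_{abs}<\lambda_{abs}(f_{s,1})\quad\text{for all }s.
\]
\end{thmintro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\trace A>2$. By \ref{F:stab}, along the family $J_f$ varies continuously in the uniform norm and $\nu_f$ varies continuously in the weak* topology. So both exponents are continuous in $(s,t)$, and \ref{F:miranda} gives a map $f=f_{s,t}$ with the required exponents.

If $\trace A<-2$, take such a map $f$ for the matrix $-A$. Then $-f$ is homotopic to $L_A$ and preserves $\mu_t$. Since $(-f)^2=f^2$, it is Anosov and has the same measure of maximal entropy and the same exponents as $f$.

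In either case we finish by conjugating with the diffeomorphism from \ref{F:moser}. This turns $\mu_t$ into $\Leb$ and changes neither the homotopy class nor the exponents.
\end{proof}

\subsection{Outline of the proof}

The overall plan is Erchenko's. A twist that is steep on a thin strip raises $\lambda_{mme}$, a slow-down at the fixed point lowers $\lambda_{abs}$, and composition with $-I$ handles negative trace. The slow-down goes back to Katok \cite{K}, and its use for making $\lambda_{abs}$ small is from \cite{HJJ}. The simplification comes from three changes.

\begin{itemize}
\item We choose coordinates in which every derivative is a positive matrix, and a norm in which $A$ stretches every positive vector by exactly $e^\Lambda$. Then $J_f(z)$ can be estimated from $D_zf$ alone. This removes the decompositions of orbits in \cite[Sections 2.2, 2.3 and 3.3]{E22}.
\item We spread the slow-down over many scales, using a logarithmic cutoff. Its derivative then has norm at most $e^{\Lambda+\eps}$ everywhere. Unlike in \cite[Section 3.3]{E22}, we do not need to know how long orbits stay near the fixed point, or how much mass $\nu_f$ puts there.
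\item We bound the $\nu_f$-mass of the strip from below by following unstable lines through the conjugacy (Lemma~\ref{lem:strip}). This replaces the analysis of Markov partitions in \cite[Sections 2.3 and 3.3]{E22}, which is the main difficulty of that paper, and it treats the twist and the slow-down together.
\end{itemize}

\section{Constructions}\label{sec:construction}

From now on $\trace A\ge3$, so that
\begin{equation}\label{eq:numbers}
e^\Lambda>\tfrac52,\qquad \sinh\Lambda>1,\qquad \tanh\Lambda>\tfrac12 .
\end{equation}
Fix $\eps\in(0,\frac1{60}]$ and $N\ge1$; they will be chosen in Section~\ref{sec:estimates}. In this section we define maps $f_{s,t}$ and measures $\mu_t$ for $(s,t)\in[0,1]\times(0,1]$ and prove the following.

\begin{proposition}\label{prop:anosov}
Each $f_{s,t}$ is Anosov, and at every point $E^u$ is spanned by a vector whose two coordinates, in the sense of Section~\ref{sec:coordinates}, are positive.
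\end{proposition}

\begin{proof}
The map $f_{s,t}$ preserves orientation and $\mu_t$ (Section~\ref{sec:slow}). Its derivative has positive entries by \eqref{eq:Dtwist} and Lemma~\ref{lem:slow}. So Lemma~\ref{lem:positive} applies.
\end{proof}

\subsection{Coordinates and positive matrices}\label{sec:coordinates}

Let $x$ be the first standard coordinate on $\R^2$, and define a linear form $y$ by $x\circ A=x\cosh\Lambda+y\sinh\Lambda$. The forms $x,y$ are independent because $A$ has no rational eigenvalue. In the coordinates $(x,y)$ the first row of $A$ is $(\cosh\Lambda,\sinh\Lambda)$, and the trace and determinant force
\[
A=\begin{pmatrix}\cosh\Lambda&\sinh\Lambda\\ \sinh\Lambda&\cosh\Lambda\end{pmatrix}=\exp(\Lambda P),
\qquad P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We use these coordinates throughout. Note that $x$ is still defined modulo $1$ on $\T^2$, and that $\Leb$ is a multiple of $dx\,dy$. For a vector $w=(w_1,w_2)$ put
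\[
|w|=|w_1|+|w_2|,\qquad \ell(w)=w_1+w_2 .
\]
Then $\ell\circ A=e^\Lambda\ell$. Operator norms and $J_f$ are taken with respect to $|\cdot|$.

The next lemma is an instance of the method of quadratic forms of Lewowicz \cite{L} and Wojtkowski \cite{W}.

\begin{lemma}\label{lem:positive}
Let $f$ be a diffeomorphism of $\T^2$ that preserves orientation and a smooth measure. If all entries of $Df$ are positive everywhere, then $f$ is Anosov and $E^u$ is spanned by positive vectors.
\end{lemma}

\begin{proof}
Let $\rho$ be the invariant density, and set $Q(w)=\rho(z)w_1w_2$ for $w\in T_z\T^2$. If $D_zf=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $\rho(z)=\rho(fz)(ad-bc)$, so
\[
Q(Df\,w)-Q(w)=\rho(fz)\,\big(ac\,w_1^2+2bc\,w_1w_2+bd\,w_2^2\big).
\]
The form in parentheses is positive definite, since $ac>0$ and its determinant is $bc(ad-bc)>0$. By compactness there are $\kappa,K>0$ such that $Q(Df\,w)-Q(w)\ge\kappa(|w|^2+|Df\,w|^2)$ and $|Q(w)|\le K|w|^2$ for all $w$. For $w\in\mathcal C^\pm$ and $n\ge1$, induction gives
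\[
K|Df^{\pm n}w|^2\ge\pm Q(Df^{\pm n}w)\ge\kappa(1+\kappa/K)^{n-1}|w|^2 .
\]
Now apply \ref{F:cone}.
\end{proof}

\subsection{Construction I: the twist}

Take the odd, $1$-periodic, piecewise linear function whose graph over $[0,\frac12]$ has vertices
\[
(0,0),\qquad(\tfrac15,0),\qquad(\tfrac12-\tfrac{6\eps}N,\,-6\eps),\qquad(\tfrac12,0).
\]
Convolve it with a smooth even probability density supported in $(-\eps/N,\eps/N)$. The result $\phi$ is smooth, odd and $1$-periodic, and
\begin{equation}\label{eq:phi}
|\phi|\le6\eps,\qquad \phi'\ge-30\eps,\qquad \phi(x)=0\ \text{ if }|x|\le\tfrac16,\qquad
\phi'(x)=N\ \text{ if }|x-\tfrac12|\le\tfrac{5\eps}N .
\end{equation}
Let $\Sigma\subset\T^2$ be the strip $|x-\frac12|\le5\eps/N$. For $s\in[0,1]$, the shear $S_s(x,y)=(x,y+s\phi(x))$ defines an area-preserving diffeomorphism of $\T^2$. We have
\begin{equation}\label{eq:Dtwist}
D_z(S_s\circ L_A)=\begin{pmatrix}1&0\\\sigma&1\end{pmatrix}A,\qquad\text{where }\sigma=s\phi'(x(Az))\ge-30\eps\ge-\tfrac12 .
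\end{equation}
This matrix has positive entries because $\tanh\Lambda>\frac12$.

\subsection{Construction II: the slow-down}\label{sec:slow}

Write $R=\sqrt{x^2+y^2}$. Choose $r>0$ so small that the largest of the three disks
\[
B^-=\{R\le e^{-\Lambda}r\},\qquad B=\{R\le r\},\qquad B^+=\{R\le e^{\Lambda}r\}
\]
embeds in $\T^2$ and has $|\cdot|$-diameter less than $\eps$. Then $B^-\subset A(B)\subset B^+$, and $S_s$ is the identity near $B^+$.

Choose a smooth nondecreasing function $\psi\colon[0,\infty)\to[0,1]$ with
\begin{equation}\label{eq:psi}
\psi=0\ \text{ near }0,\qquad \psi(R)=1\ \text{ for }R\ge e^{-\Lambda}r,\qquad 2\Lambda R\,\psi'(R)\le\eps .
\end{equation}
For example, take $\psi(R)=\chi\big(\delta\log(e^\Lambda R/r)\big)$, where $\chi$ is a smooth nondecreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and $\delta>0$ is small. For $t\in(0,1]$ put $\psi_t=t+(1-t)\psi$, and let $G_t\colon\R^2\to\R^2$ be the time-one map of the vector field
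\[
X_t(z)=\Lambda\,\psi_t(R)\,Pz .
\]
Thus $G_1=A$.

\begin{lemma}\label{lem:slow}
The map $G_t$ equals $A$ outside $B$ and preserves $\psi_t^{-1}dx\,dy$. The entries of $DG_t$ are positive, and
\[
e^{-\Lambda-\eps}|w|\le|DG_t\,w|\le e^{\Lambda+\eps}|w|\qquad\text{for all }w .
\]
\end{lemma}

\begin{proof}
Along the flow $|\dot R|\le\Lambda R$. So an orbit that starts outside $B$ avoids $B^-$ up to time one, and is an orbit of the linear field $\Lambda Pz$ during that time. The measure is invariant because $X_t/\psi_t$ has zero divergence. Next,
\[
DX_t=\Lambda\psi_tP+\frac{\Lambda\psi_t'}{R}\begin{pmatrix}xy&y^2\\x^2&xy\end{pmatrix}.
\]
By \eqref{eq:psi}, $\|DX_t\|\le\Lambda+2\Lambda R\psi_t'\le\Lambda+\eps$, and Gronwall's inequality gives the two bounds.

Finally, the off-diagonal entries of $DX_t$ are positive, so $DX_t+kI$ has positive entries for $k>\Lambda+\eps$. If $M(\tau)$ is the derivative of the time-$\tau$ map at a point, then $Y(\tau)=e^{k\tau}M(\tau)$ solves $\dot Y=(DX_t+kI)Y$ with $Y(0)=I$. The Picard series of this equation shows that $Y(1)$ has positive entries.
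\end{proof}

By the lemma, $A^{-1}G_t$ is a diffeomorphism supported in $B$. We regard it as a diffeomorphism of $\T^2$ and define
\begin{equation}\label{eq:family}
f_{s,t}=S_s\circ L_A\circ(A^{-1}G_t)=
\begin{cases}
G_t&\text{on }B,\\
S_s\circ L_A&\text{on }\T^2\setminus B.
\end{cases}
\end{equation}
The second expression holds because $G_t(B)=A(B)\subset B^+$. This inclusion also gives $|G_tz-Az|\le\eps$. Together with \eqref{eq:phi}, it shows that $f_{s,t}$ has a lift $F$ with
\begin{equation}\label{eq:lift}
|F(z)-Az|\le6\eps\qquad\text{for all }z\in\R^2 .
\end{equation}
In particular, $f_{s,t}$ is homotopic to $L_A$.

Regard $\psi_t$ as a function on $\T^2$, equal to $1$ outside $B^-$, and let $\mu_t$ be the normalization of $\psi_t^{-1}\Leb$. The first branch of \eqref{eq:family} preserves $\mu_t$ by Lemma~\ref{lem:slow}. So does the second, because it preserves area and neither its domain nor its image meets $B^-$. The maps and the densities depend smoothly on the parameters. Since $\phi$ and $X_t$ are odd and $\psi_t$ is even, $f_{s,t}$ commutes with $-I$ and $\mu_t$ is invariant under $-I$.

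\section{Estimation of the exponents}\label{sec:estimates}

It remains to obtain the four inequalities of Theorem~\ref{thm:family}. We first deduce them from Lemmas~\ref{lem:abs} and~\ref{lem:mme}, which are proved below.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose $\eps\in(0,\frac1{60}]$, and then $N\ge1$, so that
\[
\Lambda+\log(1-30\eps)>\Lambda_{abs},\qquad \Lambda+\eps<\Lambda_{mme},\qquad \eps\log N-\Lambda-\eps>\Lambda_{mme}.
\]
Lemma~\ref{lem:mme} gives the two inequalities for $\lambda_{mme}$. Lemma~\ref{lem:abs} gives the two for $\lambda_{abs}$ once $t_0$ is small enough. All other assertions were proved in Section~\ref{sec:construction}.
\end{proof}

Both lemmas use pointwise bounds on $J_f$ for $f=f_{s,t}$. By Lemma~\ref{lem:slow},
\begin{equation}\label{eq:Jin}
|\log J_f|\le\Lambda+\eps\qquad\text{on }B .
\end{equation}
Now let $z\notin B$, and let $w$ be the positive unit vector in $E^u(z)$. The vector $D_zf\,w$ is positive, so its norm is $\ell(D_zf\,w)$. Hence \eqref{eq:Dtwist} gives
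\begin{equation}\label{eq:Jout}
J_f(z)=e^\Lambda+\sigma\cdot(Aw)_1,\qquad\text{where }1<\sinh\Lambda\le(Aw)_1\le\cosh\Lambda<e^\Lambda .
\end{equation}
When $t=1$, this formula holds on $B$ as well.

\subsection{Estimation of $\lambda_{abs}$}

\begin{lemma}\label{lem:abs}
For all $s$ we have $\lambda_{abs}(f_{s,1})\ge\Lambda+\log(1-30\eps)$. Moreover, $\lambda_{abs}(f_{s,t})\to0$ as $t\to0$, uniformly in $s$.
\end{lemma}

\begin{proof}
For $t=1$, \eqref{eq:Jout} gives $J_f\ge(1-30\eps)e^\Lambda$ everywhere. This proves the first claim.

Let $Z$ be the disk on which $\psi$ vanishes. The measure $\mu_t$ is the normalization of $(t/\psi_t)\Leb$. The function $t/\psi_t$ is at most $1$, equals $1$ on $Z$, and tends to $0$ off $Z$ as $t\to0$. Put $m_t(z)=\max_s\log^+\|D_zf_{s,t}\|$. Then
\[
0<\lambda_{abs}(f_{s,t})\le\frac1{\Leb(Z)}\int_{\T^2}\frac t{\psi_t}\,m_t\,d\Leb .
\]
By \eqref{eq:Dtwist} and Lemma~\ref{lem:slow}, $m_t$ is bounded uniformly in $t$. If $z$ is interior to $Z$ and $t$ is small, then $f_{s,t}=\exp(t\Lambda P)$ near $z$ for all $s$, so $m_t(z)\to0$. Thus the integrand tends to $0$ almost everywhere, and dominated convergence applies.
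\end{proof}

\subsection{Estimation of $\lambda_{mme}$}

\begin{lemma}\label{lem:mme}
For all $t\in(0,1]$ we have $\lambda_{mme}(f_{0,t})\le\Lambda+\eps$ and $\lambda_{mme}(f_{1,t})\ge\eps\log N-\Lambda-\eps$.
\end{lemma}

The lower bound depends on the fact that the strip $\Sigma$ keeps a definite mass, however thin it is.

\begin{lemma}\label{lem:strip}
Let $f=f_{1,t}$. Then $\nu_f(\Sigma)\ge\eps$, for every $t\in(0,1]$ and every $N\ge1$.
\end{lemma}

\begin{proof}
Let $h$ be the conjugacy from \ref{F:conj}, let $H$ be a lift of $h$, and let $F$ be as in \eqref{eq:lift}. Then $H-\mathrm{id}$ is bounded and $F\circ H-H\circ A$ is constant. So the bounded function $u=\ell\circ H-\ell$ satisfies
\[
e^\Lambda u=u\circ A-\ell\circ(F-A)\circ H+\mathrm{const}.
\]
Write $\osc u=\sup u-\inf u$. By \eqref{eq:lift}, $e^\Lambda\osc u\le\osc u+12\eps$. Since $e^\Lambda>\frac52$, we get
\begin{equation}\label{eq:osc}
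\osc u\le8\eps .
\end{equation}

Let $v=(1,1)$, an unstable eigenvector of $A$. For $z\in\R^2$, the injective path $\gamma(\tau)=H(z+\tau v)$ traces a lifted unstable manifold of $f$. By Proposition~\ref{prop:anosov}, this curve is the graph of an increasing function of $x$. Hence $x(\gamma(\tau))$ is strictly monotone in $\tau$, and it differs from $x(z)+\tau$ by a bounded amount. The lifts of $\Sigma$ are spaced one unit apart in $x$. So, for $\tau\in[0,T]$, the path crosses at least $T-C$ of them completely from left to right, where $C$ does not depend on $z$ or $T$.

Consider one crossing, which takes place during a time interval $[\tau_1,\tau_2]$. The strip $\Sigma$ does not meet $f(B)$. Therefore, by \eqref{eq:Dtwist}, the unstable direction at each point of $\Sigma$ is the image of a positive vector under $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, and has slope greater than $N$. The strip has width $10\eps/N$, so $\ell=x+y$ increases by at least $10\eps$ during the crossing. As $\ell(v)=2$, \eqref{eq:osc} gives
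\[
10\eps\le\ell(\gamma(\tau_2))-\ell(\gamma(\tau_1))\le2(\tau_2-\tau_1)+8\eps .
\]
Thus every crossing takes time at least $\eps$. Since $\nu_f=h_*\Leb$ and $\Leb$ is invariant under translations,
\[
T\,\nu_f(\Sigma)=\int_{\T^2}\int_0^T\mathbf 1_\Sigma\big(h(z+\tau v)\big)\,d\tau\,d\Leb(z)\ge\eps\,(T-C).
\]
Divide by $T$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mme}]
If $s=0$, then $\sigma=0$, so \eqref{eq:Jin} and \eqref{eq:Jout} give $\log J_f\le\Lambda+\eps$ everywhere. This proves the upper bound.

Let $s=1$. Outside $B$ we have $J_f\ge e^\Lambda/2>1$ by \eqref{eq:Jout}. With \eqref{eq:Jin}, this gives $\log J_f\ge-\Lambda-\eps$ everywhere. The set $f^{-1}(\Sigma)$ is disjoint from $B$, and on it $\sigma=N$, so $J_f\ge N$ there. By invariance and Lemma~\ref{lem:strip}, this set has $\nu_f$-measure at least $\eps$. Integrating, we obtain $\lambda_{mme}(f)\ge\eps\log N-\Lambda-\eps$.
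\end{proof}

\end{document}
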